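\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Injectivity of Poisson transforms]
{Injectivity of Poisson transforms on the boundaries of classical symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every classical Riemannian symmetric space $G/K$ of the noncompact type and every parabolic subgroup $P_\Xi$ of $G$, we determine all the parameters at which the Poisson transform from $G/P_\Xi$ is injective. This decides when the spherical vector of a degenerate principal series is cyclic, and it gives all the reducibility points of the spherical degenerate principal series of the classical groups.
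\end{abstract}
\maketitle

\section{Introduction}

A function on the unit circle can be recovered from its integral against the $s$-th power of the Poisson kernel unless $s$ is zero or a negative integer. The corresponding fact for a Riemannian symmetric space $G/K$ of the noncompact type is due to Kostant \cite{Ko} and Helgason \cite{He}. If $P$ is a minimal parabolic subgroup, the Poisson transform $\cP_\lambda$ from $G/P$ is injective exactly when a product $e(\lambda)$ of reciprocal Gamma functions does not vanish. Under this condition Kashiwara \emph{et al.}~\cite{K--} showed that every joint eigenfunction on $G/K$ is the Poisson integral of a hyperfunction.

Each parabolic subgroup $P_\Xi$ gives another boundary $G/P_\Xi$ and a Poisson transform $\cP_{\Xi,\mu}$. Oshima and Shimeno \cite{OS} describe its image by generalized Hua operators when the transform from $G/P$ is bijective. They note that $e(\mu+\rho(\Xi))\ne0$ is sufficient for the injectivity of $\cP_{\Xi,\mu}$, and deduce a sufficient condition for the irreducibility of the degenerate principal series \cite[Corollary 2.7]{OS}. Neither condition is necessary, even for a projective space.

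Exact conditions have been obtained for special boundaries, mostly by following the action of the Lie algebra on the $K$-types. Parabolic subgroups with abelian nilradical were treated by Kudla and Rallis \cite{KR}, Johnson \cite{Jo}, Sahi \cite{Sa}, {\O}rsted and Zhang \cite{OZ,Zh}, Howe and Lee \cite{HL}, and M\"ollers and Schwarz \cite{MS}. Howe and Tan \cite{HT} studied isotropic lines for the indefinite unitary groups over $\R$, $\C$ and $\mathbb H$, and Lee and Loke \cite{LL} studied maximal isotropic subspaces. A Heisenberg parabolic subgroup is the subject of the recent paper \cite{vH}. For general parabolic subgroups, irreducibility is understood for $GL(n,\R)$ and $GL(n,\C)$ (cf.~\cite{MW,Go}). C.~Jantzen \cite{J2} gave a sufficient condition for split groups, and Matumoto and Trapa \cite{MT} described the largest constituents at certain integral parameters.

In this paper we give a necessary and sufficient condition for the injectivity of $\cP_{\Xi,\mu}$ for all classical groups, all $\Xi$ and all $\mu$ (Theorem~\ref{main}), and hence one for irreducibility (Corollary~\ref{irr}). Unless the restricted root system is of type $D$, the exceptional parameters form an explicit union of hyperplanes. In type $D$ there are also components of codimension two, so that no single function can replace $e(\lambda)$. The exceptional groups are not treated.

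We avoid computing with $K$-types of higher multiplicity. For a maximal parabolic subgroup, the Weil representation transfers the question to a multiplicity free representation of another group. The general case is then reached by cutting and reflecting segments. The language of segments comes from the $p$-adic theory \cite{Ze}, where C.~Jantzen \cite{J1} proved a reduction of irreducibility to maximal parabolic subgroups for symplectic and odd orthogonal groups.

The contents of the sections are as follows. In \S2 we prove some general properties of Poisson transforms and state the main theorem. In \S3 we prove it for maximal parabolic subgroups, and in \S4 for arbitrary ones. In \S5 we give examples.

\section{Poisson transforms on various boundaries}

\subsection{General properties}
We put $\N=\{0,1,2,\dots\}$. Let $G$ be a real reductive group with Lie algebra $\g$, maximal compact subgroup $K$ and minimal parabolic subgroup $P=MAN$. Let $Q=LN_Q$ be a parabolic subgroup with $L\supset A$ and $G/Q$ connected, and let $\mu$ be a complex linear form on the split part $\mathfrak a_L$ of the center of $\operatorname{Lie}(L)$. We denote by $I_Q(\mu)$ the module of $K$-finite functions on $G$ with $f(gq)=q^{\mu-\rho_Q}f(g)$ for $q\in Q$, and by $\one$ its element equal to $1$ on $K$. The Poisson transform is
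\[
 (\cP_{Q,\mu}f)(g)=\int_Kf(gk)\,dk .
\]
Its kernel in the hyperfunctions is closed and $K$-invariant. Hence it is injective on hyperfunctions if and only if it is injective on $I_Q(\mu)$. In this case we call $I_Q(\mu)$ \emph{good}. Each of the following conditions is equivalent to this (cf.~\cite[\S2]{OS}):
\begin{align}
 &\text{every nonzero submodule of $I_Q(\mu)$ contains $\one$;}\label{soc}\\
 &\text{$\one$ is cyclic in $I_Q(-\mu)$.}\label{cyc}
\end{align}
By \cite{Ko,He}, $I_P(\lambda)$ is good when $\re\lambda$ is dominant.

A homomorphism is \emph{unital} if it sends $\one$ to $\one$. Such a map commutes with the Poisson transforms. So it is injective if its source is good, and the source of a unital injection into a good module is good. Parabolic induction preserves unital injections.

\begin{lem}\label{assoc}
Let $Q$ and $Q'$ have the same Levi subgroup $L$. If $I_{Q'}(\mu)$ is good, there is a unital homomorphism $I_Q(\mu)\to I_{Q'}(\mu)$.
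\end{lem}
\begin{proof}
The standard intertwining operator $A(\nu)$, normalized to be unital, is meromorphic on each $K$-isotypic space and satisfies $\cP_{Q',\nu}A(\nu)=\cP_{Q,\nu}$. These spaces are finite dimensional and $\cP_{Q',\mu}$ is injective. Therefore $A(\nu)$ has no singularity at $\mu$.
\end{proof}

\begin{lem}\label{levi}
Let $L'\supset L$ be a Levi subgroup, not necessarily standard. If $I_Q(\mu)$ is good, so is the module $I_{Q\cap L'}(\mu)$ of $L'$.
\end{lem}
\begin{proof}
Suppose that the latter has a nonzero submodule without a spherical vector. Take a parabolic subgroup $L'N'$ and put $Q'=(Q\cap L')N'$. Inducing the submodule, we find a $K$-type $\delta$ which occurs in the kernel of $\cP_{Q',\mu+\nu}$ for all $\nu\in\mathfrak a_{L',\C}^*$. The standard operator $I_{Q'}(\mu+\nu)\to I_Q(\mu+\nu)$ is the restriction of a product of rank one intertwining operators between principal series, attached to roots outside $L'$. It is thus injective for generic $\nu$. So $\delta$ occurs in the kernel of $\cP_{Q,\mu+\nu}$ for generic $\nu$, and by continuity for $\nu=0$.
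\end{proof}

The distribution vectors of $I_Q(\mu)$ supported at $eQ$ form the scalar generalized Verma module with highest weight $-\mu-\rho_Q$.

\begin{lem}\label{conical}
If this module contains a vector which is killed by $\mathfrak n$ and is not fixed by $M$, then $I_Q(\mu)$ is not good.
\end{lem}
\begin{proof}
An $N$-invariant function on $G/K\simeq NA$ is $M$-invariant.
\end{proof}

\subsection{Classical groups}
Let $\D=\R$, $\C$ or $\mathbb H$ and $d=\dim_\R\D$. From now on $G$ is $GL(n,\D)$ or the isometry group of a nondegenerate form of Witt index $n$ on a right $\D$-vector space $V$. In the second case $\rho=(\kappa+(n-1)d,\dots,\kappa+d,\kappa)$ in the usual coordinates, where $\kappa$ is as follows. Here $\varepsilon\in\{0,1\}$ and $\ell=d(p-q)/2$.
\[
\begin{array}{l|c|c}
 G&d&\kappa\\\hline
 U(p,q;\D)=O(p,q),\ U(p,q),\ Sp(p,q)\quad(p\ge q=n)&1,\,2,\,4&\ell+d-1\\
 Sp(n,\D)=Sp(n,\R),\ Sp(n,\C)&1,\,2&d\\
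 O(2n+\varepsilon,\C)&2&\varepsilon\\
 O^*(4n+2\varepsilon)&4&1+2\varepsilon
\end{array}
\]
The Levi subgroup of $P_\Xi$ is the product of $GL(k_1,\D),\dots,GL(k_m,\D)$ and, if there is a form, the isometry group of a subspace $V_0$ of Witt index $n_0$. For $GL(n,\D)$ we put $n_0=0$. We write
\[
 r=\kappa+dn_0,\qquad\text{and}\qquad p_0=p-q+n_0,\quad q_0=n_0\quad\text{for }U(p,q;\D).
\]
The restricted root system is of type $D$ when $\kappa=0$. Then we take $n_0\ne1$, using an outer automorphism if necessary, and for $n_0=0$ we replace $G$ by the special orthogonal group. With these conventions $G/P_\Xi$ is connected, and our problem depends only on $\g$.

A \emph{segment} of length $k$ is a sequence $\Delta=[y,x]=(x,x-d,\dots,y)$ of complex numbers with $x-y=(k-1)d$. We call $x$ its top and $y$ its bottom, and put $-\Delta=[-x,-y]$. Let $\rho(\Xi)=\rho-\rho_{P_\Xi}$. The coordinates of $\lambda=\mu+\rho(\Xi)$ consist of segments $\Delta_i=[y_i,x_i]$ of lengths $k_i$, followed by $\Delta_0=[\kappa,r-d]$. We write
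\[
 I_{P_\Xi}(\mu)=I(\Delta_1,\dots,\Delta_m;n_0),\qquad \cP_{\Xi,\mu}=\cP_{P_\Xi,\mu}.
\]
This module is contained in $I(\Delta_1,\dots,\Delta_m,\Delta_0;0)$. It is also contained in the module obtained by cutting some $\Delta_i$ into its upper part followed by its lower part.

Put $\Omega_0=\emptyset$ and
\[
 \Omega_k=\{0,d,\dots,(k-1)d\}-2\N .
\]
Thus, for $j\le k$, the condition $x+c\in\Omega_j$ means that one of the first $j$ entries of $\Delta$ lies in $-c-2\N$.

\begin{defn}
For segments $\Delta=[y,x]$ and $\Delta'=[y',x']$ of lengths $k$ and $k'$ we write
\[
 \Delta\prec\Delta'\quad\text{if}\quad x-y'+d\in\Omega_{\min(k,k')}.
\]
Put $s=(x+r)/2$. We call $\Delta$ \emph{forbidden} (for $n_0$) if it satisfies one of the following conditions attached to $G$.
\begin{itemize}
\item[(a)] For $Sp(n,\C)$: $s\in-\N$.\\
 For $Sp(p,q)$: $s\in\min(2k-2,\,k+p_0+q_0-1)-\N$.\\
 For the other groups: $2s\in\Omega_k$.
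\item[(b)] For $U(p,q;\D)$: $x+1+\ell\in\Omega_{\min(k,p_0)}$ or $x+1-\ell\in\Omega_{\min(k,q_0)}$.\\
 For $Sp(n,\D)$: $x=(i-1)d$ with $1\le i\le\min(k,n_0)$.
\item[(c)] For $Sp(n,\R)$: $k\ge2$ and $x\in-1-\N$.\\
 For $Sp(n,\C)$: $k\ge2$ and $x\in k-3-\N$.\\
 For $O(2n+\varepsilon,\C)$: $x\in k-3-\N$, and $x$ is even if $k=1$.\\
 For $O^*(4n+2\varepsilon)$: $x\in2k-5-2\N$.
\end{itemize}
When $\kappa=n_0=0$, these are replaced by the single condition
\begin{itemize}
\item[(d)] $k\ge2$ and $x\in(\lfloor k/2\rfloor-1)d-\N$.
\end{itemize}
\end{defn}

The following is our main result.

\begin{thm}\label{main}
For $GL(n,\D)$, the Poisson transform $\cP_{\Xi,\mu}$ is injective if and only if\/ {\rm i)} below holds. For the other classical groups it is injective if and only if\/ {\rm i)--iv)} hold. The indices run from $1$ to $m$.

{\rm i)} $\Delta_i\not\prec\Delta_j$ for $i<j$.

{\rm ii)} $\Delta_i\not\prec-\Delta_j$ for $i<j$.

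{\rm iii)} No $\Delta_i$ is forbidden.

{\rm iv)} If $\kappa=n_0=0$ and both $\Delta_i$ and $\Delta_j$ contain $0$, then $x_i+y_j\ge0$.
\end{thm}

By \eqref{soc} and \eqref{cyc} we obtain the reducibility points.

\begin{cor}\label{irr}
The module $I(\Delta_1,\dots,\Delta_m;n_0)$ is irreducible if and only if both $(\Delta_1,\dots,\Delta_m)$ and $(-\Delta_1,\dots,-\Delta_m)$ satisfy the conditions of Theorem~\ref{main}.
\end{cor}

We close this section with a lemma for the groups defined by a form.

\begin{lem}\label{shrink}
If $I(\Delta_1,\dots,\Delta_m;n_0)$ is good and $k_1\ge2$, it remains good when the bottom of $\Delta_1$ is deleted.
\end{lem}
\begin{proof}
A point of $G/K$ is a positive definite Hermitian form $S$ on $V$. At a flag $F_1\subset\dots\subset F_m$ the Poisson kernel is $\prod_i\det(S|_{F_i})^{-s_i}$, where $2s_i=x_i-y_{i+1}+d$ for $i<m$ and $2s_m=x_m+r$. Here and below the determinant of a Hermitian matrix is that of the Jordan algebra. The exponents do not involve $y_1$. The flags with $F_1$ containing a fixed isotropic line $F_0$ are the flags of $F_0^\perp/F_0$. On them the kernel is the Poisson kernel of the smaller group at the form induced by $S$, times a power of $S|_{F_0}$. Hence a measure with vanishing Poisson transform for the smaller group gives one for $G$.
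\end{proof}

\section{Maximal parabolic subgroups}

\subsection{Abelian nilradicals}
We first recall the multiplicity free cases. Let $\Delta=[y,x]$ have length $k$. Let $G'$ be the isometry group of the split space of dimension $2k$ over $\D$ such that $(G,G')$ is a reductive dual pair. The Weil representation $\omega$ is realized on the Schwartz functions on $V^k$, with $G$ acting linearly; we pass to a cover of $G'$ if necessary. A maximal compact subgroup $K'$ of $G'$ acts on $\phi_0(u)=e^{-|u|^2}$ by a character $\tau_0$, which is trivial unless $G=U(p,q;\D)$. Let $I'(\Delta)$ be the degenerate principal series of $G'$ for the Siegel parabolic subgroup $Q'$ which has parameter $\Delta$ and contains $\tau_0$.

Its $K'$-types have multiplicity one and are labelled by Young diagrams $\nu$ as below, $\tau_0$ corresponding to $\emptyset$. The box in row $i$ and column $j$ is written $(i,j)$.
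\[\small
\begin{array}{l|l|l|l}
 G&G'&\nu&c(i,j)\\\hline
 U(p,q;\D)&Sp(k,\R),\ U(k,k),&\text{pairs $(\alpha,\beta)$ with at}&x+1\pm\ell-(i-1)d\\
 &O^*(4k)&\text{most $k$ rows in all}&\qquad+2(j-1)\\\hline
 Sp(n,\D)&O(k,k),\ O(2k,\C)&\text{at most $k$ boxes in the}&x-(i-1)d+j-1\\
 &&\text{first two columns}&\\\hline
 O(2n+\varepsilon,\C)&Sp(k,\C)&\text{at most $k$ rows}&x+1-i+2j\\\hline
 O^*(4n+2\varepsilon)&Sp(k,k)&\text{at most $k$ rows}&x+3-2i+2j
\end{array}
\]
In the first line the sign is $+$ for a box of $\alpha$ and $-$ for a box of $\beta$.

\begin{prop}\label{known}
{\rm i)} The action of $\g'$ sends the $K'$-type $\nu$ of $I'(\Delta)$ into the sum of $\nu$ and the types which differ from it by one box. For a removable box $(i,j)$, the component in $\nu\setminus(i,j)$ is nonzero if and only if $c(i,j)\ne0$.

{\rm ii)} For $GL(k+k',\D)$, the module $I(\Delta,\Delta')$ is good if and only if $\Delta\not\prec\Delta'$.

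{\rm iii)} If $\kappa=0$, the module $I(\Delta;0)$ is good if and only if {\rm(d)} fails.
\end{prop}

These are known results \cite{HL,Jo,LZ,MS,OZ,Sa,Zh}, written in our coordinates. By \cite{BOO}, $c(i,j)$ is $(x+y)/2$ plus a fixed multiple of the difference of the two Casimir eigenvalues of $K'$. In ii) the diagrams have at most $\min(k,k')$ rows and $c(i,j)=x-y'+d-(i-1)d+2(j-1)$. In iii) they have at most $k/2$ rows and $c(i,j)$ is as in the second line of the table.

The rest of this section proves the following theorem. By Proposition~\ref{known} iii) we exclude the case $\kappa=n_0=0$.

\begin{thm}\label{max}
The module $I(\Delta;n_0)$ is good if and only if $\Delta$ is not forbidden.
\end{thm}

\subsection{The Weil representation}
The dual $I^-=I(-\Delta;n_0)$ consists of the $K$-finite functions on isotropic $k$-frames $u\in V^k$ with $f(ug)=\det(g^*g)^{-s}f(u)$ for $g\in GL(k,\D)$. We must decide when $U(\g)\one=I^-$.

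The polynomials on the Hermitian endomorphisms of $V$ decompose under $GL(V)$ as $\bigoplus\mathcal O_\eta$, where $\eta$ runs over diagrams. In terms of Schur modules, $\mathcal O_\eta$ is $S_{2\eta}$, $S_\eta\otimes\bar S_\eta$ or $S_{\eta\cup\eta}$ for $d=1,2,4$; here $\eta\cup\eta$ has each row of $\eta$ twice. Let $\mathcal R_\eta\subset I^-$ consist of the functions equal to $h(uu^*)$ on orthonormal frames, with $h\in\mathcal O_\eta$. The $\mathcal R_\eta$ with at most $k$ rows span $I^-$, and the others vanish.

Let $\cS\subset\omega$ be the space of polynomial multiples of $\phi_0$. For $\re s$ large define
\[
 T\phi(u)=\frac1{\gamma(s)}\int_{GL(k,\D)}\phi(ug)\det(g^*g)^s\,dg\qquad(\phi\in\cS),
\]
where $\gamma(s)$ is determined by $T\phi_0=\one$. After averaging over the maximal compact subgroup of $GL(k,\D)$, we may suppose $\phi=h(uu^*)\phi_0$. For $h\in\mathcal O_\eta$ and orthonormal $u$, the Gamma integral of a symmetric cone \cite[Chapters VII and XI]{FK} gives
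\[
 T\phi(u)=(s)_\eta\,h(uu^*),\qquad(s)_\eta=\prod_{(i,j)\in\eta}\bigl(s-\tfrac d2(i-1)+j-1\bigr).
\]
Hence $T:\cS\to I^-$ continues to a $(\g,K)$-homomorphism for all $s$, and
\begin{equation}\label{image}
 U(\g)\one\subset T\cS=\sum_{(s)_\eta\ne0}\mathcal R_\eta .
\end{equation}
In particular $T$ is surjective if $2s\notin\Omega_k$.

The nilradical of $Q'$ acts on $\cS$ through the Gram matrix of $u$, so its action is killed by $T$. Its Levi subgroup acts by right translation times $\det(g^*g)^{d\dim V/4}$, up to a unitary character. Since $\rho_{P_\Xi}+\rho_{Q'}$ has all coordinates $d\dim V/2$, Frobenius reciprocity turns $T$ into a homomorphism for both groups,
\begin{equation}\label{tilde}
 \tilde T:\cS\to I^-\otimes I'(\Delta),\qquad\tilde T\phi_0=\one\otimes\tau_0 .
\end{equation}

We recall some facts from \cite[\S3]{Ho} and \cite{KV}. Grade $\cS$ by the degree in the Fock model. The degree of a $K$-type or a $K'$-type is the least degree in which it occurs.

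\begin{itemize}
\item[(H1)] A $K$-isotypic component of $\cS$ is generated under $\g'$ by its part of least degree. The same holds with the two groups exchanged.
\item[(H2)] If the $K'$-type $\nu$ occurs, its degree is $2|\nu|$. Its part of this degree contains exactly one $K$-type $\delta(\nu)$ of degree $2|\nu|$.
\end{itemize}

We need $\delta(\nu)$ only for the following $\nu$, which we call \emph{simple}.

For $U(p,q;\D)$ they are $(\alpha,\emptyset)$ and $(\emptyset,\beta)$. The type $\delta(\alpha,\emptyset)$ is trivial on the second factor of $K$, and on the first it is $2\alpha$, $(\alpha,0,\dots,0,-\alpha)$ or $\alpha\cup\alpha$. The vectors of $I^-$ fixed by the second factor are the functions on the Grassmannian of $k$-planes in $\D^p$, which has rank $\min(k,p_0)$. The case $(\emptyset,\beta)$ is symmetric.

For $Sp(n,\D)$ they are the columns $(1^i)$. The type $\delta(1^i)$ is the primitive part of $\bigwedge^i\C^n\otimes(\bigwedge^i\C^n)^*$ for $d=1$ and of $\bigwedge^{2i}\C^{2n}$ for $d=2$. In both spaces the dimension of the $K\cap P_\Xi$-invariants is the coefficient of $t^i$ in $(1+\dots+t^k)(1+\dots+t^{n_0})$.

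These descriptions give the first half of the next statement. The second half follows from \cite{KV}, because exterior powers remain irreducible under an orthogonal group.

\begin{itemize}
\item[(H3)] For simple $\nu$, the type $\delta(\nu)$ exists and occurs in $I^-$ if and only if $\nu$ has at most $p_0$, $q_0$ or $n_0$ rows, respectively. The part of least degree of $\cS_{\delta(\nu)}$ is of $K'$-type $\nu$.
\end{itemize}

\subsection{Sufficiency}
\begin{lem}\label{descent}
If $\Delta$ is not forbidden and $2s\notin\Omega_k$, then $I(\Delta;n_0)$ is good.
\end{lem}
\begin{proof}
Suppose $\pi=I^-/U(\g)\one\ne0$. Then \eqref{tilde} gives a nonzero map $\Phi:\cS\to\pi\otimes I'(\Delta)$. Let $J$ be the least submodule with $\Phi(\cS)\subset\pi\otimes J$, and let $\nu$ be a $K'$-type of $J$ with the fewest boxes. By Proposition~\ref{known} i), $c(i,j)=0$ for every removable box of $\nu$.

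The map $\Phi$ vanishes in degrees less than $2|\nu|$. By (H1) it therefore kills the isotypic components of all $K$-types of such degrees. Also by (H1), it does not kill the part of $\cS_\nu$ of degree $2|\nu|$. So $\delta(\nu)$ occurs in $\pi$ by (H2). In particular $\nu\ne\emptyset$.

For $O(2n+\varepsilon,\C)$ and $O^*(4n+2\varepsilon)$, the equation $c(i,j)=0$ implies (c). If $\nu$ is simple, it implies (b) by (H3). Two cases remain.

Let $G=U(p,q;\D)$, and let $\alpha$ and $\beta$ have $i>0$ and $i'>0$ rows. As (b) fails, $i'>q_0$. Then $i+q_0<k$, and $c(i,\alpha_i)=0$ gives $2s=(i+q_0)d-2\alpha_i\in\Omega_k$, a contradiction.

Let $G=Sp(n,\D)$, and let $(i,j)$ be removable with $j\ge2$. Then $2i\le k$, so $x$ is an integer with $x\le(k/2-1)d-1$. For $d=2$ this is (c). For $d=1$ the failure of (b) and (c) gives $x\ge n_0$. Then $0\le2s\le2x+1<k$, and again $2s\in\Omega_k$.
\end{proof}

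If $\Delta$ is not forbidden and $2s\in\Omega_k$, then $G$ is $Sp(n,\C)$ or $Sp(p,q)$, and
\begin{equation}\label{rest}
 y\in-r-2\N,\qquad x+y\in-2+d\N .
\end{equation}
Here and in \S3.4 we use the infinitesimal character. For the groups other than $O(p,q)$ and $U(p,q)$, the highest weight in Lemma~\ref{conical} plus half the sum of the positive roots of $\g_\C$ is
\[
 \Lambda=(b,b-1,\dots,a\mid\rho_0),\qquad
 (a,b)=(-x,-y),\ \bigl(-\tfrac x2,-\tfrac y2\bigr),\ \bigl(-\tfrac{x+1}2,\tfrac{1-y}2\bigr)
\]
for $d=1,2,4$, where $\rho_0$ is the half sum for $V_0$. For a complex group this refers to each of the two factors of $\g_\C$. Let $N_0$ be the number of coordinates of $\rho_0$.

\begin{lem}
If $G$ is $Sp(n,\C)$ or $Sp(p,q)$ and \eqref{rest} holds, then $I(\Delta;n_0)$ is good.
\end{lem}
\begin{proof}
First let $x+y=-2$. We show that the module is irreducible by a wave front argument (cf.~\cite{MT}). We have $\Lambda=(b,\dots,1-b\mid N_0,\dots,1)$ with $b>N_0$. This is half the neutral element of the even nilpotent orbit $(2b+1,2b-1,2N_0+1)$ of the dual Lie algebra. By \cite[\S5 and Appendix]{BV}, the associated variety of every primitive ideal with this infinitesimal character contains the dual orbit, which is
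\[
 \mathcal O=(3^{2N_0},2^{2b-2N_0}).
\]
This is the Richardson orbit for the Levi subalgebra $\mathfrak{gl}_{2b}\oplus\mathfrak{sp}_{N_0}$. So all constituents have the same Gelfand--Kirillov dimension, and their wave front cycles add. These cycles have positive integral coefficients \cite{SV}.

By \cite{Ba}, the cycle of a representation induced from a character of $Q$ is $\sum_e|G_e/Q_e|\,[G\cdot e]$, where $e$ runs over representatives of the open $Q$-orbits in the nilradical. In our case the Jordan type shows that $\ker e$ is the isotropic subspace defining $Q$. Hence $G_e=Q_e$, and distinct $e$ are not conjugate under $G$. Moreover $\mathcal O$ contains only one real orbit: for $Sp(p,q)$ only the rows of length three carry signs, and these are determined by $p-q$. The cycle is therefore one orbit with coefficient one, and the module is irreducible.

Now let $x+y\ge0$. By induction $I([y,x-d];n_0)$ is good, so by Lemma~\ref{assoc} it has a unital injection into a principal series with dominant parameter $\lambda'$. Thus $I(\Delta;n_0)$ has one into $I_P(x,\lambda')$. This parameter is dominant because $x\ge-y\ge r$.
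\end{proof}

\subsection{Necessity}
We show that a forbidden segment does not give a good module.

\smallskip
\emph{Condition} (b). There is a simple rectangular $\nu$ with corner $(i,j)$ such that $c(i,j)=0$ and $\delta=\delta(\nu)$ occurs in $I^-$. The $K'$-types containing this box span a submodule $J$ of $I'(\Delta)$. By (H1) and (H3), $\tilde T\cS_\delta\subset I^-\otimes J$. But $\tilde T(U(\g)\phi_0)=U(\g)\one\otimes\tau_0$. Hence $\delta$ does not occur in $U(\g)\one$.

\smallskip
\emph{Condition} (a). Write $2s=(i-1)d-2(j-1)$ with $i\le k$. The diagrams in \eqref{image} do not contain $(i,j)$. If $i=1$, then $T\cS$ is finite dimensional. This settles $s\in-\N$ for all groups. Leaving the rest of the case $Sp(p,q)$ to the end, we give a $K$-type of $I^-$ which occurs in $\mathcal O_\eta$ only if $(i,j)\in\eta$. This property follows in each case from the Littlewood--Richardson rule and the fact that an $O(p)$-type occurs in a Schur module only if its diagram is contained in that of the module.

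For $U(p,q)$, $Sp(n,\R)$ and $O^*(4n+2\varepsilon)$, the space $G/K$ is Hermitian and $G/P_\Xi$ is the $K$-orbit of a tripotent of rank $k$ in $\mathfrak p^+$. We take the polynomials on $\mathfrak p^+$ of signature $(j^i)$. They do not vanish on this orbit.

For $O(2n+\varepsilon,\C)$ we may assume $j=1$. We take $\bigwedge^{2i}V$, which is spanned by Pfaffians of the imaginary part of $uu^*$.

For $O(p,q)$ we may assume $j=1$, or $i=2$ and $j\ge2$. The off-diagonal block of $uu^*$ has rank $k$. If $j=1$, its minors of order $i$ give the $O(p)$-type $(1^i)$. If $i=2$ and $p\ge4$, the $2j$-th power of a minor of order two, with rows taken along an isotropic plane of $\C^p$, gives the type $(2j,2j)$. The remaining case is $p=3$, $q=k=2$, where (b) holds.

We note that the arguments for $j=1$ are also valid when $\kappa=0$ and $n_0=1$.

\smallskip
\emph{Condition} (c). We assume that (a) fails and use Lemma~\ref{conical}. By Jantzen's formula \cite{Ja}, the sum of the characters of the proper terms of the Jantzen filtration is $\sum_\beta\chi(s_\beta\Lambda)$. Here $\beta$ runs over the roots of the nilradical with $\langle\Lambda,\beta^\vee\rangle\in1+\N$, and $\chi$ is the alternating sum of Verma characters over the Weyl group of the Levi subalgebra. A maximal weight of this sum is the weight of a singular vector.

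Call an entry $z$ of $(b,\dots,a)$ \emph{free} if $z>0$ and $-z<a$. If $2b\in\Z$, changing the signs of two free entries gives a term which comes from only one root, and so does not cancel.

For a complex group with $k\ge2$, condition (c) means $2b\in\Z$ and $a+b\ge2$. Then $b$ and $b-1$ are free, so there is a proper singular vector for one factor of $\g_\C$. If $k=1$, the $b$-th power of the Laplacian on the opposite nilradical is such a vector. Its product with the highest weight vector for the other factor is not fixed by $M$.

In the other cases $\Lambda$ has integer entries and $\g_\C$ is of type $C$ or $D$. There are two further kinds of nonzero terms.
\begin{itemize}
\item The sign of one free entry $z$ is changed. This comes from the long root at $z$, from the root joining $z$ to an entry $0$ of $(b,\dots,a)$, and from the root joining $z$ to an equal entry of $\rho_0$. Up to sign, the total coefficient is
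\[
 1-[a\le0]-[z\in\rho_0]\quad\text{in type }C,\qquad[z\in\rho_0]-[a\le0]\quad\text{in type }D,
\]
where a bracket is $1$ if its condition holds and $0$ otherwise.
\item An entry $z$ with $|z|\notin\rho_0$ is exchanged with an element of $\pm\rho_0$ outside $(b,\dots,a)$.
\end{itemize}
If a term agrees with $\Lambda$ in its first coordinates, so does every term above it. This proves the maximality of the terms used below.

For $Sp(n,\R)$ we have $1\le a<b\le n_0$, and neither further kind occurs. The change of the signs of $a$ and $a+1$ is maximal. It lowers two coordinates by the odd number $2a+1$, so $M$ acts nontrivially.

For $O^*(4n+2\varepsilon)$ we have $\rho_0=(N_0-1,\dots,0)$ and $b\le N_0$, and $a+b\ge3$ is odd. The roots $e_{2i-1}-e_{2i}$ $(i\le k)$ belong to $\mathfrak m$. If $a\ge1$, the change of the sign of $a$ is maximal, and its weight is not orthogonal to the last of these roots. If $a\le0$, the entries $1-a$ and $2-a$ take part in no term of the further kinds. The change of both their signs is maximal and gives
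\begin{equation}\label{gap}
 (b,\dots,3-a,\,-a,\dots,a-2\mid\rho_0).
\end{equation}
The gap follows the odd position $a+b-2$, so again $M$ acts nontrivially.

\smallskip
\emph{Condition} (a) \emph{for $Sp(p,q)$ with $s>0$.} Here $N_0=p_0+q_0$ and $r=2N_0+3$. If $s<2N_0$, then $x+1+\ell=2s-2-4q_0$ lies in $\Omega_{\min(k,p_0)}$, and (b) holds.

If $s>2N_0$, then $a=N_0+1-s\le-N_0$ and $a+b\ge3$. Neither further kind of term occurs, and \eqref{gap} applies.

If $s=2N_0$, we may assume $k=N_0+1$ by Lemma~\ref{shrink}. Then $y=-r$. The module $I([-r,-r];n_0)$ has the trivial representation as a quotient, so there is a unital map
\[
 I(\Delta;n_0)\to I([y+4,x];n_0+1).
\]
The isotropic $h$-planes in $V$ form a manifold of dimension $h(4\dim V+1-6h)$, and $\dim V=3k-1$. Thus the Gelfand--Kirillov dimension drops by three, and the map is not injective. This completes the proof of Theorem~\ref{max}.\qed

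\section{General parabolic subgroups}

\subsection{Necessity}
Suppose that $I(\Delta_1,\dots,\Delta_m;n_0)$ is good. Conditions i)--iii) follow from Lemma~\ref{levi}, Proposition~\ref{known} and Theorem~\ref{max}.

Suppose that iv) fails. By iii), a segment containing $0$ has $x+y\ge0$. So there are segments $\Delta=[-a,b]$ and $\Delta'=[-a',b']$ containing $0$ with $a\le b<a'\le b'$. By Lemma~\ref{levi} we may assume that there are no others. Two nested segments can be exchanged without changing the module, by Proposition~\ref{known} ii) and Lemma~\ref{assoc}. We put $\Delta$ first, shorten it to $[0,b]$ by Lemma~\ref{shrink}, and put it last. Then $I(\Delta',[0,b];0)$ is good, and so is its submodule $I(\Delta';b/d+1)$. For this module $r=b+d$ and $-r\in\Delta'$. This is the case $j=1$ of (a) in \S3.4, a contradiction.

\subsection{A transfer lemma}
The following lemma is needed only in type $D$. It refines the induction principle of Kudla \cite{Ku} (cf.~\cite{AB}) by keeping track of injectivity.

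Let $\D=\R$ or $\C$. Let $V_1$ and $V_1'$ be a split orthogonal space of even dimension and a symplectic space, in either order, with groups $G_1$, $G_1'$ and Weil representation $\omega_1$. We allow $G_1$ to be special orthogonal. Let $\Pi$ and $\Pi'$ be Casselman--Wallach representations of $G_1$ and $G_1'$. We write $\Pi\rightsquigarrow\Pi'$ if there is a continuous bilinear map $B_1:\omega_1\times\Pi\to\Pi'$, invariant under $G_1$ and equivariant under $G_1'$, with $B_1(\cdot,f)\ne0$ for all $f\ne0$. For good $\Pi$ it is enough to check this for $f=\one$.

Let $\sigma$ be a spherical degenerate principal series of $GL(h,\D)$. Adding $h$ hyperbolic planes to both spaces, we get spaces $V,V'$, groups $G,G'$ and induced representations $\sigma\rtimes\Pi$, $\sigma\rtimes\Pi'$. With $\kappa$ the constant of $G$, put
\[
 c=\kappa+\tfrac d2(\dim V_1-\dim V_1').
\]

\begin{lem}\label{transfer}
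Suppose that $\Pi\rightsquigarrow\Pi'$ and that no entry of a segment of $\sigma$ lies in $-c-2\N$. If every nonzero submodule of $\sigma\rtimes\Pi'$ contains a nonzero spherical vector, the same holds for $\sigma\rtimes\Pi$.
\end{lem}
\begin{proof}
Write $V=Y\oplus V_1\oplus Y^*$ and let $u_0$ be a basis of $Y$. In the mixed model, the Weil representation $\omega$ of $G\times G'$ consists of the $\omega_1$-valued Schwartz functions on $V^h\times\operatorname{Hom}(Y,V_1')$. Put $(R\phi)(g)=\phi(u_0g,0)$, a Schwartz function of the $h\times h$ matrix $g$. The map $R$ is invariant under the two unipotent radicals and commutes with $G_1\times G_1'$. It turns the two groups $GL(h,\D)$ into left and right translations, multiplied by $|\det|^{d\dim V_1'/2}$ and $|\det|^{d\dim V/2}$. Hence, by Frobenius reciprocity, the integral
\[
 \int_K\int_{GL(h,\D)}\sigma(g)^{-1}B_1\bigl((R\,\omega(k)^{-1}\phi)(g),f(k)\bigr)\,|\det g|^{c+(h-1)d/2}\,dg\,dk
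\]
defines a $G$-invariant and $G'$-equivariant map $B:\omega\times(\sigma\rtimes\Pi)\to\sigma\rtimes\Pi'$. It is defined by continuation in a twist of $\sigma$ by $|\det|^t$. As in \cite{GJ}, the Iwasawa decomposition reduces the inner integral to Mellin transforms of Schwartz functions with exponents $z+c$, where $z$ runs over the entries of $\sigma$. By our assumption there is no pole.

Let $f\ne0$. For $\phi$ supported near an isotropic frame, the double integral is a convergent integral over the manifold of such frames. Concentrating $\phi$ near $ku_0$ with $f(k)\ne0$, we see that $B(\cdot,f)\ne0$.

Now let $J$ be a nonzero submodule of $\sigma\rtimes\Pi$ and let $\cS$ be the Fock space of $\omega$. The span of $B(\cS,J)$ contains a spherical vector, so $B(\cS^{K'},J)\ne0$. The Gaussian $\phi_0$ is fixed by $K\times K'$, and $\cS^{K'}=U(\g)\phi_0$ by (H1). Hence $B(\phi_0,J)\ne0$, and $J$ has a nonzero $K$-fixed vector.
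\end{proof}

\subsection{Sufficiency}
The following properties are immediate from the definition of $\prec$.
\begin{itemize}
\item[(P1)] If $\Delta\prec\Delta'$, then $x'-x$ and $y'-y$ lie in $d+d\N+2\N$.
\item[(P2)] The relation $\Delta\prec\Delta'$ is equivalent to $-\Delta'\prec-\Delta$. It persists when $\Delta$ is extended downwards or $\Delta'$ upwards.
\item[(P3)] If $[y,x-d]\prec\Delta'$ but $\Delta\not\prec\Delta'$, then $k>k'$ and $x'-x\in2\N$.
\end{itemize}
When $n_0=0$, the definition of a forbidden segment takes the following form.
\begin{equation}\label{zero}
\begin{array}{ll}
 O(p,q),\ p>q:&\Delta\text{ meets }-\kappa-\N,\\
 U(p,q),\ Sp(n,\R):&\Delta\text{ meets }-\kappa-2\N,\\
 Sp(n,\C):&x\in\Z,\ x+y\le-4,\text{ and $x$ is even if }k=1,\\
 Sp(p,q):&x\text{ is odd},\ y\le-\ell-1,\ x+y\le-6.
\end{array}
\end{equation}

Call $(\Delta_1,\dots,\Delta_m;n_0)$ \emph{admissible} if it satisfies the conditions of Theorem~\ref{main}. Suppose that some admissible datum is not good. Among all such counterexamples, for all groups, take one with $n$ minimal and then $m$ maximal. Its module has no unital injection into that of an admissible datum with more segments.

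We may exchange $\Delta_i$ and $\Delta_{i+1}$ if $\Delta_{i+1}\not\prec\Delta_i$. In particular, $\Delta$ can be moved to the last place if no segment $\Gamma$ of the datum satisfies $\Gamma\prec\Delta$. We may also replace $\Delta_m$ by $-\Delta_m$ if the result is admissible. In both operations the two modules of the relevant Levi subgroup are good by \S3, and so isomorphic by Lemma~\ref{assoc}. The module of $G$ is therefore unchanged, up to an outer automorphism in type $D$. Among the finitely many data reached in this way, choose one which maximizes the real part of the sum of the entries. Then no segment with $\re(x+y)<0$ can be moved last and replaced by its negative.

\smallskip
\emph{Step 1. Suppose that $n_0>0$ and that $G$ is $U(p,q;\D)$ or $Sp(n,\D)$.} Let $E$ be the set of negative numbers in $-\kappa-d\N$ if $d\le2$, and let $E=\emptyset$ if $d=4$. No segment is contained in $E$. Indeed, such a segment with least top could be moved last by (P1), and its negative is not forbidden, because a forbidden segment has an entry $\le\kappa-d$.

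Every segment $\Gamma$ of the datum satisfies
\begin{equation}\label{pm}
 \Gamma\not\prec\Delta_0,\qquad\Gamma\not\prec-\Delta_0 .
\end{equation}
For $\Gamma\prec\Delta_0$ implies (b) or $\Gamma\subset E$. The relation $\Gamma\prec-\Delta_0$ means $2s\in\Omega_{\min(k,n_0)}$. It implies $\Gamma\prec\Delta_0$ for $Sp(n,\C)$ and $Sp(p,q)$, and (a) for the other groups.

The datum $(\Delta_1,\dots,\Delta_m,\Delta_0;0)$ is not admissible, so by \eqref{pm} it violates iii) or iv). This is impossible for $Sp(n,\C)$, where a segment in \eqref{zero} satisfies (c) or lies in $E$. It is impossible for $Sp(p,q)$, where such a segment satisfies (b) if $x\le r-8$ and (a) otherwise. So $G$ is $O(p,q)$, $U(p,q)$ or $Sp(n,\R)$, and some segment meets $E$. Every such segment contains $-\kappa$, and it has $y>-r$ because (a) fails.

Assume $\kappa>0$. Among the segments meeting $E$, let $\Delta=[y,x]$ have the least top. By (P1) we can move it last. Put
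\[
 \Delta^+=[d-\kappa,x],\qquad\Delta^-=[y,-\kappa].
\]
Then $-\Delta^-$ is a lower part of $\Delta_0$, and neither $\Delta^+$ nor $-\Delta^-$ is forbidden. By Theorem~\ref{max} and Lemma~\ref{assoc} there are unital maps
\[
 I(\Delta;n_0)\subset I(\Delta^+,\Delta^-;n_0)\to I(\Delta^+,-\Delta^-;n_0).
\]
Their composite is injective, since $I(\Delta;n_0)$ is good. So our module injects into that of $(\Delta_1,\dots,\Delta_{m-1},\Delta^+,-\Delta^-;n_0)$.

This datum is admissible. Indeed, let $\Gamma=\Delta_i$ with $i<m$. If $\Gamma\prec\Delta^+$, then $\Gamma$ meets $E$ and has a smaller top than $\Delta$. By (P2), the relations $\Gamma\prec-\Delta^+$, $\Gamma\prec\Delta^-$, $\Gamma\prec-\Delta^-$ and $\Delta^+\prec-\Delta^-$ imply $\Gamma\prec-\Delta$, $\Gamma\prec\Delta$, $\Gamma\prec\Delta_0$ and $\Delta\prec\Delta_0$, respectively. Finally $\Delta^+\not\prec\Delta^-$ by (P1). This contradicts the maximality of $m$.

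Hence $\kappa=0$. Using the failure of (b), we are left with the case
\begin{equation}\label{split}
\begin{split}
 &G=O(n,n),\ n_0\ge2,\text{ some segment meets $E=-1-\N$,}\\
 &\text{and each such segment has $y>-n_0$ and $x\ge n_0-1$.}
\end{split}
\end{equation}
From now on, either $n_0=0$, or $G$ is $O(2n+\varepsilon,\C)$ or $O^*(4n+2\varepsilon)$, or \eqref{split} holds.

\smallskip
\emph{Step 2. If $G\ne GL(n,\D)$, all the segments have $\re(x+y)\ge0$.} Otherwise move last a segment $\Delta$ with least $\re(x+y)$. It suffices to show that $-\Delta$ is not forbidden; when iv) applies, $0\notin\Delta$, so iv) is preserved. In the case \eqref{split} the entries of $\Delta$ are not integers, and the claim is clear. In the other cases the definition and \eqref{zero} show the following.
\begin{itemize}
\item[$(*)$] A segment is forbidden if and only if it meets a certain set $F$ or satisfies a second condition which implies $x+y<0$. The set $F$ is empty, or $-r-2\N$ with $r$ a positive integer, or $-\kappa-\N$ with $d=1$ and $\kappa>0$. The second condition implies $x+y<-d$, unless $\kappa=n_0=0$ and $x\in d\Z$.
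\end{itemize}
Suppose $z\in\Delta$ and $-z\in F$. Then $y<-z$. If $d=1$, it follows that $-z\in\Delta$. If $d$ is even, it follows that $y\in F$. Both are impossible, so $-\Delta$ is not forbidden.

\smallskip
\emph{Step 3. Cutting off a top.} By (P1) we can order the segments by decreasing $\re x$, and by increasing length when $\re x$ is the same.

Suppose that all the lengths are one. If $n_0=0$, then $\re\lambda$ is dominant and the module is good. If $n_0>0$, then $G$ is $O(2n+\varepsilon,\C)$ or $O^*(4n+2\varepsilon)$. As $\kappa<d$, Step 2 shows that $(\Delta_1,\dots,\Delta_m,\Delta_0;0)$ is admissible. Both are contradictions.

So let $\Delta=[y,x]$ be the first segment of length $k\ge2$, and cut it into $[x,x]$ and $\Delta'=[y,x-d]$. The new datum satisfies i) by (P1)--(P3) and the choice of the order. This finishes the proof for $GL(n,\D)$.

The new datum also satisfies ii). We have $[x,x]\not\prec-\Delta'$ because $\re x>0$. For another segment $\Gamma=[y_j,x_j]$ we have $[x,x]\not\prec-\Gamma$ by (P2). If $\Delta'\prec-\Gamma$, then (P3) gives $k_j<k$ and $-\re y_j\ge\re x$, whereas Step 2 gives
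\[
 (k_j-1)d\ge-2\re y_j\ge2\re x\ge(k-1)d .
\]
Hence the new datum violates iii) or iv). By $(*)$, either $\kappa=n_0=0$ or \eqref{split} holds.

\smallskip
\emph{Step 4. The case $\kappa=n_0=0$.} The violation means that $0\in\Delta$ and that some segment containing $0$ has bottom $-x$. By Step 2 and the choice of $\Delta$, that segment is $\Sigma=[-x,x]$. By iv) and Step 2, every segment containing $0$ has top at least $x$, and every entry in $d\Z$ is at least $-x$. So we can move $\Sigma$ last and write our module as $\sigma\rtimes I(\Sigma;0)$.

Let $V_1'$ be symplectic of dimension $2x/d$. Evaluation at the origin in the Schr\"odinger model gives an $Sp(V_1')$-invariant map from $\omega_1$ to the self-dual module $I(\Sigma;0)$, sending $\phi_0$ to $\one$. Since this module is good, $I(\Sigma;0)\rightsquigarrow\C$. Here $c=x+d$, so the entries of $\sigma$ avoid $-c-2\N$. By the inequalities above and Step 2, the segments of $\sigma$ form an admissible datum for the symplectic group with $n_0=x/d$. It is good by the minimality of $n$. Lemma~\ref{transfer} gives a contradiction.

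\smallskip
\emph{Step 5. The case \eqref{split}.} The violation means that $\Delta'$ satisfies (b), so $x=n_0-1$. Then all the segments meeting $E$ have top $n_0-1$. Let $\Sigma=[-a,n_0-1]$ be a longest one. All integral entries are at least $-a$, and $a<n_0$. Move $\Sigma$ last and write our module as $\sigma\rtimes I(\Sigma;n_0)$.

Let $G'=Sp(a+n_0,\R)$. Evaluation at the origin maps the Weil representation of $G'\times O(V_0)$ onto a submodule $C$ of $I'(-\Sigma)$ containing $\one$. Hence the contragredient $C^*$ satisfies $C^*\rightsquigarrow\C$, with $c=a+1$. Since $2s\notin\Omega_k$ for $\Sigma$, the map \eqref{tilde} extends to Schwartz functions, as in the proof of Lemma~\ref{transfer}. Composing it with $I'(\Sigma)\to C^*$ and using that $I(\Sigma;n_0)$ is good, we get $I(\Sigma;n_0)\rightsquigarrow C^*$, with $c=n_0$. The datum obtained by deleting $\Sigma$ is admissible, and good by the minimality of $n$. Two applications of Lemma~\ref{transfer} give a contradiction. Theorem~\ref{main} is proved.\qed

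\section{Examples}

\subsection{$O(p,q)$}
Let $p>q\ge2$ and let $G/P_\Xi$ be the space of isotropic lines. The Poisson transform fails to be injective exactly when
\[
 x\in\Bigl\{1-\tfrac{p+q}2,\ -1-\tfrac{p-q}2,\ -1+\tfrac{p-q}2\Bigr\}-2\N,
\]
in agreement with \cite{HT}. For $p-q>2$ this includes positive values. So dominance of $\mu$ does not imply injectivity.

\subsection{$U(p,q)$ and $Sp(n,\R)$}
At $\mu=0$ all the segments are symmetric, and i) and ii) hold. For $Sp(n,\R)$, the representation $L^2(G/P_\Xi)$ is therefore irreducible if and only if every odd $k_i$ equals $2n_0+1$. For $U(p,q)$ with $n_0>0$, it is irreducible if and only if every $k_i$ of the same parity as $p+q$ equals $p_0+q_0$.

\subsection{$SO(4,4)$}
Take the Levi subgroup $GL(3,\R)\times GL(1,\R)$ and $\mu=(t,t,t,z)$. The Poisson transform fails to be injective exactly when one of $t+z$, $t-z$ and $2t$ lies in $-2-2\N$, or $t=z=0$. The origin is an isolated exceptional point in $\C^2$.

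\begin{rem}
If the restricted root system is not of type $D$, condition iv) is empty. Theorem~\ref{main} then says that injectivity is decided by the Levi subgroups in which $P_\Xi$ cuts out a maximal parabolic subgroup. The exceptional set is the zero set of a finite product of reciprocal Gamma functions and affine functions of $\mu$. For $\Xi=\emptyset$ it is the zero set of $e(\lambda)$.
\end{rem}

\end{document}
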